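\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Pee}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\nuc}{\nu_{\mathrm c}}
\newcommand{\lac}{\lambda_{\mathrm c}}
\newcommand{\GPo}{G_{\mathrm{Po}}}
\newcommand{\Zs}{Z^{\mathrm{short}}}
\newcommand{\Zl}{Z^{\mathrm{long}}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{The diameter of KPKVB random graphs across the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The KPKVB model is a random geometric graph on $N$ points in a hyperbolic disk. A parameter $\alpha$ governs the tail of its degree distribution and a parameter $\nu$ its density. M\"uller and Staps proved that a.a.s.\ all components have diameter $O(\log N)$ if $\frac12<\alpha<1$, or if $\alpha=1$ and $\nu$ is large.

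We determine the order of the largest diameter of a component for all $\alpha>\frac12$ and $\nu>0$. It is a.a.s.\ $\Theta(\log N)$, with one exception: if $\alpha=1$ and $\nu$ equals the threshold $\nuc$ for a giant component, then it is $\Theta(\log^3N)$. Near this point its order is $\min\{\log N,|\nu-\nuc|^{-1}\}^2\log N$. We also prove the conjecture of Fountoulakis and M\"uller that there is a giant component at $\nuc$, and we show that this component has diameter $\Theta(\log^3N)$.
\end{abstract}

\section{Introduction}

Many large networks are sparse and clustered, with heavy-tailed degrees and short paths. Krioukov, Papadopoulos, Kitsak, Vahdat and Bogu\~n\'a~\cite{KPKVB} showed that these features arise together in random geometric graphs on the hyperbolic plane. Their model is known as the KPKVB model or the hyperbolic random graph.

Given $N$ and $\alpha,\nu>0$, put $R=2\log(N/\nu)$. Take $N$ independent points in the hyperbolic plane whose polar coordinates $(r,\vartheta)\in[0,R]\times(-\pi,\pi]$ have density
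\[
\frac1{2\pi}\,\frac{\alpha\sinh(\alpha r)}{\cosh(\alpha R)-1}.
\]
The graph $G=G(N;\alpha,\nu)$ has these points as vertices, and its edges are the pairs at hyperbolic distance at most $R$. An event holds \emph{a.a.s.}\ if its probability tends to one as $N\to\infty$.

For $\alpha>\frac12$ the average degree is bounded and the degrees follow a power law with exponent $2\alpha+1$~\cite{GPP}. For $\alpha<\frac12$ the graph is a.a.s.\ connected~\cite{BFMconn}. Building on~\cite{BFMgiant}, Fountoulakis and M\"uller~\cite{FM} proved the following law of large numbers, which we will use. For all fixed $\alpha,\nu>0$, the fraction of vertices in the largest component tends in probability to a constant $\varrho(\alpha,\nu)$, and the fraction in the second largest tends to zero. The constant is positive for $\alpha<1$ and zero for $\alpha>1$. There is a $\nuc\in(0,\infty)$ such that $\varrho(1,\nu)=0$ for $\nu<\nuc$ and $\varrho(1,\nu)>0$ for $\nu>\nuc$. They conjectured that $\varrho(1,\nuc)>0$. Finer results on component sizes appear in~\cite{DM,KMsecond}, and typical distances are studied in~\cite{ABF}.

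Our subject is $D$, the largest diameter of a component of $G$. For $\frac12<\alpha<1$, Kiwi and Mitsche~\cite{KM} and Friedrich and Krohmer~\cite{FK} gave polylogarithmic upper bounds, and~\cite{FK} has a lower bound $\Omega(\log N)$. M\"uller and Staps~\cite{MS} proved that a.a.s.\ $D=O(\log N)$ if $\frac12<\alpha<1$, or if $\alpha=1$ and $\nu$ is sufficiently large. Benjert, Lakis, Lengler and Ravi~\cite{BLLR} extended this to threshold geometric inhomogeneous random graphs of any dimension, under the corresponding restrictions on the parameters. They also gave a logarithmic lower bound for all power law exponents above $2$. M\"uller and Staps asked what happens for $\alpha>1$, for $\alpha=\frac12$, and for $\alpha=1$ with general $\nu$, in particular as $\nu$ approaches $\nuc$.

We show that the logarithmic bound extends to all of these cases except for a single point, where it is false.

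\begin{thm}\label{thm:main}
Let $\alpha>\frac12$ and $\nu>0$ be fixed. Then a.a.s.
\[
D=\begin{cases}\Theta(\log^3N)&\text{if $\alpha=1$ and $\nu=\nuc$,}\\ \Theta(\log N)&\text{otherwise.}\end{cases}
\]
For $\alpha=\frac12$ and any fixed $\nu>0$, a.a.s.\ $D=O(\log N)$.
\end{thm}

The next theorem describes the passage between the two orders.

\begin{thm}\label{thm:window}
For all $0<\nu_0<\nu_1$ there are $c,C>0$ with the following property. If $\alpha=1$ and $\nu=\nu(N)\in[\nu_0,\nu_1]$, then a.a.s.
\[
c\,\xi^2\log N\le D\le C\,\xi^2\log N,\qquad\text{where }\ \xi=1+\min\{\log N,|\nu-\nuc|^{-1}\}.
\]
\end{thm}

The proofs give a characterization of $\nuc$, which also settles the conjecture from~\cite{FM}.

\begin{thm}\label{thm:giant}
We have $\varrho(1,\nuc)>0$. The largest component of $G(N;1,\nuc)$ a.a.s.\ has diameter $\Theta(\log^3N)$.
\end{thm}

The transition at $\nuc$ is therefore discontinuous, as it is for $1/|x-y|^2$ percolation on the integers~\cite{AN}. We do not obtain leading constants, or a lower bound for $\alpha=\frac12$; see Section~\ref{sec:discussion}.

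Here is a heuristic for the exponent $3$. A shortest path has to walk around holes in the graph, and at $\nuc$ a hole resembles a critical branching process. Such a process has size $kH^2$ and dies within $H$ generations with probability $e^{-\Theta(k)}$. In $G$ there is room for both $H$ and $k$ to be of order $\log N$.

\subsection{Organization of the paper}

In Section~\ref{sec:ideal} we take a scale-invariant form of the idealized model of~\cite{FM} and study the positions over which no edge passes. The methods come from the theory of random coverings~\cite{Kahane,Shepp}. In Section~\ref{sec:det} we arrange the arcs between vertices in a binary forest and bound distances by the sizes of certain subtrees. The idea of bounding a distance by the obstacles met along a canonical path in a tree is taken from~\cite{MS}. Our forest is built from the vertices themselves instead of fixed boxes, which is what allows us to reach the critical point. Section~\ref{sec:prob} contains the upper bound, the identification of $\nuc$, the lower bounds and the proofs of the three theorems.

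Throughout, $\alpha\ge\frac12$ is fixed, $\nu$ lies in a fixed compact subset of $(0,\infty)$, and $N$ is large. The letters $c,C$ denote positive constants that may depend on $\alpha$ and on this set, and may change from line to line. Dependence on a further parameter $K$ is shown by a subscript. We often use the Harris inequality: two increasing events of a Poisson process are positively correlated, and so are two decreasing events~\cite[Chapter~20]{LP}.

\section{The idealized model}\label{sec:ideal}

\subsection{Positions and weights}

Put $\lambda=\nu/\pi$ and $\beta=1/(2\alpha)$. We give the point $(r,\vartheta)$ the \emph{position} and \emph{weight}
\[
x=\frac{N\vartheta}{2\pi}\in\mathbb R/N\mathbb Z,\qquad w=\frac{\cosh(\alpha R)-1}{\cosh(\alpha r)-1}\in[1,\infty).
\]
For a vertex of $G$ these are independent, $x$ is uniform, and $\Pee(w>t)=1/t$ for $t\ge1$.

Let $\Pcal$ be the Poisson process on $(\mathbb R/N\mathbb Z)\times[1,\infty)$ with intensity $w^{-2}\dd x\dd w$, and let $\GPo$ be the corresponding graph. Conditioning $\GPo$ to have $N$ vertices gives $G$. So an event of probability $o(N^{-1/2})$ for $\GPo$ has probability $o(1)$ for $G$. We also use Poisson processes $\Pcal^-\subseteq\Pcal\subseteq\Pcal^+$, where $\Pcal^\pm$ has $1\pm N^{-1/3}$ times the intensity of $\Pcal$ and the increments are independent. Taking all vertex sets to be initial segments of one i.i.d.\ sequence, we have a.a.s.
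\begin{equation}\label{eq:sandwich}
\Pcal^-\subseteq V(G)\subseteq\Pcal^+.
\end{equation}

Let $w_*=N^{2\alpha-o(1)}$ be the weight corresponding to $r=\sqrt R$. If $\alpha>\frac12$, then a.a.s.\ no vertex is heavier than $w_*$.

\begin{lem}\label{lem:Delta}
There is a symmetric function $\Delta$, nondecreasing in each argument, such that vertices of weights $w,w'$ are adjacent if and only if their positions are at distance at most $\Delta(w,w')$. Moreover:
\begin{enumerate}[(i)]
\item $\frac12\lambda(ww')^\beta\le\Delta(w,w')\le2\lambda(ww')^\beta$ for $w,w'\le w_*$. In particular $\Delta(w_*,w_*)>N$.
\item If $\alpha=1$ and $w,w'\le N$, then
\[
1-\frac CN\le\frac{\Delta(w,w')}{\lambda\sqrt{ww'}}\le1+\frac CN+\frac{Cww'}{N^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By the hyperbolic cosine rule, two vertices with radii $r,r'$ and positions at distance $d\le N/2$ are adjacent if and only if $\sin(\pi d/N)\le\tau$, where
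\[
\tau^2=\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'}
=e^{R-r-r'}\,\frac{(1-e^{-R+r-r'})(1-e^{-R-r+r'})}{(1-e^{-2r})(1-e^{-2r'})}.
\]
Put $\Delta=(N/\pi)\varphi(\tau)$, where $\varphi(\tau)=\arcsin\tau$ for $\tau\le1$ and $\varphi(\tau)=\pi\tau/2$ for $\tau>1$. The derivative of $\tau^2$ in $r$ has the sign of $\cosh r'-\cosh r\cosh R\le0$, which gives monotonicity. Since $w=e^{\alpha(R-r)}(1-e^{-\alpha R})^2(1-e^{-\alpha r})^{-2}$, for $r,r'\ge r_0\ge1$ we have
\[
(N/\pi)\tau=\lambda(ww')^\beta\big(1+O(e^{-\min\{\alpha,1\}r_0})\big).
\]
Also $\tau\le\varphi(\tau)\le\min\{\pi\tau/2,\tau+C\tau^3\}$. Taking $r_0=\sqrt R$ gives (i), and taking $r_0=\log N-O(1)$ gives (ii).
\end{proof}

\subsection{Vacant points}

Let $\Pi$ be the Poisson process on $\mathbb R\times(0,\infty)$ with intensity $w^{-2}\dd x\dd w$. Its law is invariant under the scalings $(x,w)\mapsto(sx,sw)$. Fix $\mu>0$. The constants in this subsection are uniform for $\mu$ in compact subsets of $(0,\infty)$.

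Two distinct points of $\Pi$ form a \emph{link} if $|x-x'|\le\mu\sqrt{ww'}$. The link \emph{covers} the closed interval between $x$ and $x'$. A real number is \emph{$[s,t)$-vacant} if no link with both weights in $[s,t)$ covers it. We record three facts.
\begin{itemize}
\item[(V1)] The event that $x$ is $[s,t)$-vacant is decreasing. It depends only on the points with weights in $[s,t)$ at distance less than $\mu t$ from $x$.
\item[(V2)] Each component of the $[s,t)$-vacant set is an open interval longer than $\mu s$. Otherwise the points of $\Pi$ at its ends would form a link.
\item[(V3)] Let $\Scal_b(x,s)$ be the event that no point $(x',w)$ satisfies $w\ge s$ and $|x'-x|\le b\sqrt{sw}$. It is decreasing and has probability $e^{-4b}$. On $\Scal_\mu(x,s)$, no link covering $x$ has exactly one weight below $s$.
\end{itemize}
For $t\ge1$ let $p(t)=p_\mu(t)$ be the probability that $0$ is $[1,t)$-vacant.

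\begin{lem}\label{lem:gamma}
There is a $\gamma=\gamma(\mu)\in(0,\infty)$ such that $t^{-\gamma}\le p(t)\le e^{4\mu}t^{-\gamma}$ for all $t\ge1$. For $\kappa\ge1$ we have $\kappa\gamma(\mu)\le\gamma(\kappa\mu)\le\kappa^2\gamma(\mu)$.
\end{lem}

\begin{proof}
Split the weights in $[1,st)$ at $s$. Scaling, independence, (V3) and the Harris inequality give
\[
e^{-4\mu}p(s)p(t)\le p(st)\le p(s)p(t).
\]
Since $0<p(2)<1$, the first statement follows from Fekete's lemma.

Multiplying $\mu$ by $\kappa$ is equivalent to multiplying the intensity by $\kappa$. Given the points to the left of $0$, vacancy of $0$ means that a certain region to the right is empty. If $A$ is the measure of this region, then $\Ee e^{-\kappa A}\ge(\Ee e^{-A})^\kappa$ by Jensen's inequality. Raising the intensity first on the right and then on the left, we get $p_{\kappa\mu}(t)\ge p_\mu(t)^{\kappa^2}$.

For the other bound we may assume, by monotonicity, that $\kappa=m/n$ is rational. The denser process is a union of $m$ independent processes, each with $1/n$ times the intensity of $\Pi$. If $0$ is vacant for the union, then it is vacant for each of the $m$ unions of $n$ cyclically consecutive processes. Finner's inequality~\cite{Finner} states that $\Pee(\bigcap_iE_i)\le\prod_i\Pee(E_i)^{1/n}$ if the events $E_i$ are functions of independent variables and each variable is used by at most $n$ events. Hence $p_{\kappa\mu}(t)\le p_\mu(t)^{m/n}$.
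\end{proof}

It follows that there is a unique $\lac>0$ with $\gamma(\lac)=1$, and that
\begin{equation}\label{eq:lip}
c|\mu-\lac|\le|\gamma(\mu)-1|\le C|\mu-\lac|\qquad\text{for }\mu\in[\lac/2,2\lac].
\end{equation}
We will see in Section~\ref{sec:crit} that $\nuc=\pi\lac$.

In the next three lemmas $M\ge1$, the word \emph{vacant} means $[1,M)$-vacant, and
\[
\psi(d)=\min\{\max\{d,1\},M\}^{-\gamma}.
\]

\begin{lem}\label{lem:corr}
\begin{enumerate}[(i)]
\item If $x<x'$ and the event $E$ is determined by the points to the left of $x$, then
\[
\Pee(E,\ x\text{ and }x'\text{ vacant})\ge c\,\psi(x'-x)\,\Pee(E,\ x\text{ vacant}).
\]
\item For $x_1<\dots<x_k$,
\[
c^kM^{-\gamma}\prod_{i<k}\psi(x_{i+1}-x_i)\le\Pee(x_1,\dots,x_k\text{ vacant})\le C^kM^{-\gamma}\prod_{i<k}\psi(x_{i+1}-x_i).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $E'$ be the event that no link with weights in $[1,M)$ and both ends to the right of $x$ covers $x'$. If $x$ is vacant and $E'$ holds, then $x'$ is vacant. Condition on the points to the left of $x$ and apply the Harris inequality to the others. It remains to show that $\Pee(E')\ge cs^{-\gamma}$, where $s=\min\{\max\{x'-x,1\},M\}$.

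This is clear if $s=M$. Otherwise $x'-x\le s$, and $E'$ holds whenever $x'$ is $[1,s)$-vacant and $\Scal_{\mu+1}(x',s)$ occurs. Indeed, the left end of an offending link is within distance $s$ of $x'$, so it has weight below $s$. By (V3), so does the right end. The Harris inequality now gives the bound.

(ii) The lower bound follows from (i) by induction. When adding $x_{k+1}$, take $x=x_k$ and let $E$ say that no link to the left of $x_k$, with weights in $[1,M)$, covers any of $x_1,\dots,x_{k-1}$.

For the upper bound let $t_i$ be the point of $[1,M]$ closest to $(x_{i+1}-x_i)/(2\mu)$. We show by induction on $k$ that, for every $t\ge\max\{1,t_1,\dots,t_{k-1}\}$,
\[
\Pee(x_1,\dots,x_k\text{ are $[1,t)$-vacant})\le e^{4\mu(2k-1)}\,t^{-\gamma}\prod_{i<k}t_i^{-\gamma}.
\]
For $k=1$ this is Lemma~\ref{lem:gamma}. For $k>1$ let $t_j$ be the largest $t_i$. The event implies that $x_1$ is $[t_j,t)$-vacant, that $x_1,\dots,x_j$ are $[1,t_j)$-vacant, and that $x_{j+1},\dots,x_k$ are $[1,t_j)$-vacant. These three events are independent by (V1); the last two are trivial if $t_j=1$. Multiplying their bounds completes the induction. Finally take $t=M$.
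\end{proof}

\begin{lem}\label{lem:moments}
Let $H\ge1$, $M\le e^H$ and $|\gamma-1|H\le K$. Let $Y$ be the Lebesgue measure of the vacant part of an interval $I$.
\begin{enumerate}[(i)]
\item For $k\ge1$ we have $\Ee Y^k\le k!\,C^k|I|M^{-\gamma}\big(e^K(2H+|I|/M)\big)^{k-1}$.
\item For $0\le\theta\le c_K/H$ we have $\Ee e^{\theta Y}\le\exp(C_0\theta|I|M^{-\gamma})$, where $C_0$ does not depend on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), integrate the upper bound in Lemma~\ref{lem:corr}(ii) and use $\int_0^{|I|}\psi\le1+e^KH+e^K|I|/M$. If $|I|\le2\mu M$, then (ii) follows by summing the exponential series. In general, cut $I$ into consecutive pieces of length $2\mu M$, the last one possibly shorter. By (V1) the odd pieces are independent, and so are the even ones. Apply the Cauchy--Schwarz inequality to the two groups.
\end{proof}

The next proof conditions on the first uncovered point, a classical device for random coverings (see~\cite{Kahane}).

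\begin{lem}\label{lem:cover}
If $M\ge2$ and $|\gamma-1|\log M\le1$, then $[0,M]$ contains a vacant point with probability at most $C/\log M$.
\end{lem}

\begin{proof}
If it does, then by (V2) some point of $\mu\mathbb Z\cap[-\mu,M+\mu]$ is vacant. The event that $x$ is the leftmost such point has the form $E\cap\{x\text{ vacant}\}$, with $E$ determined by the points to the left of $x$. Given this event, Lemma~\ref{lem:corr}(i) shows that the expected number of vacant points among $x+\mu,\dots,x+\lfloor M\rfloor\mu$ is at least $c\sum_{j\le M}j^{-\gamma}\ge c\log M$. All these points belong to a fixed set of $O(M)$ grid points. The expected number of vacant points in that set is $O(M^{1-\gamma})=O(1)$.
\end{proof}

\section{Deterministic bounds}\label{sec:det}

In this section the vertex set is any finite subset of $(\mathbb R/N\mathbb Z)\times[1,\infty)$ with distinct weights and with no two positions equal or antipodal. Adjacency is given by $\Delta$, of which we use only symmetry and monotonicity. A vertex lies in an arc if its position does.

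The \emph{span} of an edge is the shorter closed arc between its ends. Monotonicity gives:
\begin{equation}\label{eq:dom}
\text{a vertex in the span of an edge $pq$ that is heavier than $q$ is equal or adjacent to $p$.}
\end{equation}
The following is a form of the crossing property of~\cite{FM}.

\begin{lem}\label{lem:chain}
If the spans of a family of edges cover a closed arc, or the whole circle, then so do the spans of a subfamily that lies in one component.
\end{lem}

\begin{proof}
Take a minimal covering subfamily. The union of its spans is connected, and no span contains another. So it suffices to consider two edges $pq$, $p'q'$ whose ends appear in the order $p<p'\le q<q'$. Either $p'=q$, or \eqref{eq:dom} shows that $pp'$ or $qq'$ is an edge, according to which of $p',q$ is heavier.
\end{proof}

\subsection{A decomposition into gaps}

A \emph{gap} is a pair $g=(J,\delta)$ with the following properties: $J$ is an open arc shorter than $N/2$, its two ends are vertices of weight at least $\delta$, and all vertices in $J$ have weight less than $\delta$. We call $\delta\ge1$ the \emph{level} of $g$. If $J$ contains a vertex, then its heaviest vertex $z$ cuts it into arcs $J_1,J_2$. The gaps $(J_1,w_z)$ and $(J_2,w_z)$ are the \emph{children} of $g$.

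A vertex $p$ \emph{closes} $g$ if $J$ is contained in an arc that has $p$ as an end and has length at most $\Delta(w_p,\delta)$. The gap is \emph{closed} if some vertex closes it, and \emph{open} otherwise. Monotonicity of $\Delta$ gives the following.
\begin{itemize}
\item[(G1)] If $p$ closes $g$, then so does every heavier vertex on that arc between $p$ and $J$, including the near end of $J$. In particular we can always take $w_p\ge\delta$.
\item[(G2)] If $g$ is open, then $|J|>\Delta(\delta,\delta)$.
\item[(G3)] If $g$ is closed, then its ends are at graph distance at most $2$.
\end{itemize}

Let $T(g)$ be the set of gaps $g'$, equal to or descended from $g$, such that all gaps on the line of descent from $g$ to $g'$ (both included) are open. We call $g$ \emph{sealed} if every gap in $T(g)$ contains a vertex, and we put
\[
X(g)=|T(g)|\cdot\mathbf 1\{g\text{ is sealed}\}.
\]
A sealed gap is divided into $X(g)+1$ closed gaps. By (G3), its ends are at graph distance at most $2X(g)+2$.

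For $0<t\le\delta$, let $U_g(t)$ be the union of the arcs of those gaps in $T(g)$ that have level at least $t$ and contain no vertex of weight at least $t$. These arcs are the components of $U_g(t)$. The set $U_g(t)$ shrinks as $t$ decreases, and $g$ is sealed if and only if $U_g(1)=\emptyset$.

\begin{lem}\label{lem:span}
The set $U_g(t)$ is disjoint from the span of every edge whose lighter end has weight in $[t,\delta)$.
\end{lem}

\begin{proof}
Let $pq$ be such an edge, with $q$ the lighter end, and suppose that $x\in U_g(t)$ lies in its span. Among the gaps of $T(g)$ that contain $x$, let $(J',\delta')$ be the last one with $\delta'\ge w_q$. Then $J'$ contains no vertex of weight at least $w_q$, so $J'$ is contained in the span. The span has length at most $\Delta(w_p,w_q)\le\Delta(w_p,\delta')$. Thus $p$ closes a gap of $T(g)$, a contradiction.
\end{proof}

\subsection{Bounding shortest paths}

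\begin{lem}\label{lem:path}
Let $g=(J,\delta)$ be a gap. A shortest path whose endpoints are not in $J$ has at most $2X(g)+6$ vertices in $J$.
\end{lem}

\begin{proof}
Consider an edge $zz'$ with $z\in J$ and $z'\notin J$. Followed from $z$, its span leaves $J$ through one of the two ends. By \eqref{eq:dom}, that end is equal or adjacent to $z'$.

Split the vertices of the path in $J$ into maximal runs of consecutive vertices. A shortest path meets the closed neighborhood of any vertex at most three times, so there are at most six runs. If a run is entered and left through the same end of $J$, then the vertices before and after it are at distance at most $2$, so the run is a single vertex. If all runs are of this kind, we are done.

Otherwise some run is entered through one end and left through the other. Then $J$ is covered by spans of edges that have an end in $J$. By Lemma~\ref{lem:span} we have $U_g(1)=\emptyset$, so $g$ is sealed. The vertex before the first run and the vertex after the last run are therefore at distance at most $2X(g)+4$.
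\end{proof}

\section{Probabilistic bounds}\label{sec:prob}

In this section we put $\xi=1$ if $\alpha\ne1$, and $\xi=1+\min\{\log N,|\lambda-\lac|^{-1}\}$ if $\alpha=1$. Once we know that $\nuc=\pi\lac$, this agrees with the $\xi$ of Theorem~\ref{thm:window} up to a constant factor.

\subsection{The size of a sealed gap}

We explore $\GPo$ as follows. First expose the vertices of weight at least $\delta_0=N/\log N$. Let $\Rcal$ be the event that there are between $3$ and $2\log N$ of them, that the arcs $J$ between consecutive ones are shorter than $N/2$, and, if $\alpha\ge1$, that none is heavier than $w_*$. This event holds a.a.s., both in $G$ and in $\GPo$, and we continue only if it holds. The gaps $(J,\delta_0)$ are the \emph{roots}.

To \emph{split} a gap is to expose its heaviest vertex and replace the gap by its children. Suppose that we have performed a prescribed sequence of splits. Given the exposed vertices, the points in the current gaps $g=(J,\delta)$ form independent Poisson processes on the sets $J\times[1,\delta)$. By (G1), $T(g)$ is determined by the exposed vertices and the points in $J$. So the variables $X(g)$ are conditionally independent.

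\begin{prop}\label{prop:gap}
Given the exposed vertices, every current gap $g=(J,\delta)$ satisfies
\[
\Ee\exp\Big(\frac{X(g)}{C\xi^2}-\frac{|J|}\delta\Big)\le2.
\]
\end{prop}

For the rest of this subsection we fix $g$ and condition on the exposed vertices. We may assume that $g$ is open, so that $\delta<w_*$ by (G2). For integers $s\ge0$ put
\[
t_s=\delta e^{-s},\qquad U_s=U_g(t_s),\qquad Z_s=|U_s|/t_s,\qquad S=\sum_{s:\,t_s>1}Z_s.
\]
Then $Z_0=|J|/\delta$ and $Z_{s+1}\le eZ_s$. Let $\mathcal F_s$ be generated by the vertices in $J$ of weight at least $t_s$. By (G1), the set $U_s$ is $\mathcal F_s$-measurable, and given $\mathcal F_s$ its components evolve independently.

We write $\Xi$ for a nonnegative random variable with $\Ee e^\Xi\le2$, not necessarily the same at each occurrence. If $\Ee e^A\le1$, then $A\le\Xi$, as we see by taking the positive part. By convexity, a sum $\sum a_i\Xi_i$ with constants $a_i\ge0$ can be written as $(\sum a_i)\Xi$. Our aim is to show that
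\begin{equation}\label{eq:aim}
S\le C\xi^2(Z_0+\Xi)\qquad\text{on the event that $g$ is sealed.}
\end{equation}

We compare the graph with the idealized model for a suitable $\mu\in[\lac/2,2\lac]$, and we write $\gamma=\gamma(\mu)$. The estimates on $\gamma$ below follow from \eqref{eq:lip}.
\begin{itemize}
\item[\textbf{A.}] If $\alpha<1$, take $\mu=2\lac$. If $\alpha=1$ and $\lambda\ge\lac+1/\log N$, take $\mu=\min\{2\lac,(\lambda+\lac)/2\}$. Then $c/\xi\le\gamma-1\le3$.
\item[\textbf{B.}] If $\alpha=1$ and $|\lambda-\lac|<1/\log N$, take $\mu=\lac-2/\log N$. Then $|\gamma-1|\le C/\log N$.
\item[\textbf{C.}] If $\alpha>1$, take $\mu=\lac/2$. If $\alpha=1$ and $\lambda\le\lac-1/\log N$, take $\mu=(\lambda+\lac)/2$. Then $c/\xi\le1-\gamma\le1$.
\end{itemize}
By Lemma~\ref{lem:Delta} there is a constant $w_0\ge1$, equal to $1$ if $\alpha=1$, such that for $w,w'\in[1,\delta]$
\begin{align}
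\Delta(w,w')&\ge\mu\sqrt{ww'}\quad\text{if }\min\{w,w'\}\ge w_0&&\text{(Cases A and B)},\label{eq:below}\\
\Delta(w,w')&\le\mu\sqrt{ww'}\quad\text{if }\max\{w,w'\}\ge w_0&&\text{(Case C)}.\label{eq:above}
\end{align}

\begin{lem}\label{lem:AB}
In Cases A and B, \eqref{eq:aim} holds.
\end{lem}

\begin{proof}
Put $Z_s'=Z_s\mathbf 1\{t_s\ge w_0\}$. Let $H\ge1$ be an integer with $|\gamma-1|H\le K$, and let $\theta=c_K/H$. We claim that for $0\le h\le H$,
\begin{equation}\label{eq:up}
\Ee\big[e^{\theta Z'_{s+h}}\mid\mathcal F_s\big]\le\exp\big(C_0e^{(1-\gamma)h}\,\theta Z_s'\big).
\end{equation}
We may assume that $t_{s+h}\ge w_0$. Regard a component $J'$ of $U_s$ as a real interval, and extend the process on $J'\times[t_{s+h},t_s)$ to a copy of $\Pi$ by adding independent points.

Suppose that a link with weights in $[t_{s+h},t_s)$ covers $x\in J'$. By \eqref{eq:below} and (G2) the link is shorter than $J'$, so it has an end in $J'$. If its other end is outside $J'$, replace that end by the end of $J'$ on the same side, which is heavier and closer. We obtain an edge of the graph whose span contains $x$, and Lemma~\ref{lem:span} gives $x\notin U_{s+h}$. Thus all points of $U_{s+h}\cap J'$ are $[t_{s+h},t_s)$-vacant. Now scale by $t_{s+h}$, apply Lemma~\ref{lem:moments}(ii) with $M=e^h$, and multiply over the components. This proves \eqref{eq:up}.

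In Case B take $H=\lceil\log N\rceil=O(\xi)$, so that $K$ can be taken constant. Then $Z'_h=0$ for $h\ge H$. For $h<H$, \eqref{eq:up} with $s=0$ gives $\theta Z'_h\le C\theta Z_0+\Xi$.

In Case A let $H\ge1$ be the least integer with $C_0e^{(1-\gamma)H}\le\frac12$. Again $H=O(\xi)$, and $K$ can be taken constant. Fix $0\le j<H$. By \eqref{eq:up} and successive conditioning, the exponential of
\[
\theta(Z'_j-C_0Z_0)+\theta\sum_{i\ge0}\Big(Z'_{j+(i+1)H}-\tfrac12Z'_{j+iH}\Big)
\]
has mean at most one. Hence $\frac\theta2\sum_{i\ge0}Z'_{j+iH}\le C_0\theta Z_0+\Xi$.

In both cases, summing $H$ inequalities gives $\sum_sZ'_s\le CH^2(Z_0+\Xi)$. Only boundedly many $s$ satisfy $1<t_s<w_0$, and $Z_{s+1}\le eZ_s$. So $S\le C(Z_0+\sum_sZ'_s)$.
\end{proof}

In Case C the sequence $Z_s$ tends to grow, and we use this to show that it is unlikely to become large and then return to zero. A long component of $U_s$ may be closed almost entirely by one heavy vertex, so we prove growth only for the short components.

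\begin{lem}\label{lem:C}
In Case C, \eqref{eq:aim} holds.
\end{lem}

\begin{proof}
Let $B$ be a large constant. Call a component of $U_s$ \emph{short} if its length is at most $Bt_s$ or if $t_s\le1$, and \emph{long} otherwise. Write $Z_s=\Zs_s+\Zl_s$ accordingly.

\medskip\noindent\emph{Step 1. If $B$ is large enough, then $S\le2Z_0+2\sum_s\Zs_s+16\,\Xi$.}

\smallskip
Suppose that $t_{s+1}>1$. Cut each component of $U_s$ into blocks of length $Bt_{s+1}/4$, discarding a shorter remainder. There are at most $4eZ_s/B$ blocks. Given $\mathcal F_s$, each block is independently free of vertices of weight at least $t_{s+1}$ with probability $e^{-(1-1/e)B/4}\le e^{-B/8}$. Free blocks make up at least half of every long component of $U_{s+1}$. So $\Zl_{s+1}$ is at most $B/2$ times the number of free blocks, and
\[
\Ee\big[e^{\Zl_{s+1}/8}\mid\mathcal F_s\big]\le(1+e^{-B/16})^{4eZ_s/B}\le e^{Z_s/16}.
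\]
Successive conditioning gives $\sum_{s\ge1}\Zl_s\le S/2+8\,\Xi$, which implies the claim.

\medskip\noindent\emph{Step 2. If $B$ is large enough, then there are an integer $H=O(\xi)$ and $\theta=c/H$ such that}
\begin{equation}\label{eq:down}
\Ee\big[e^{-\theta\Zs_{s+H}}\mid\mathcal F_s\big]\le e^{-2\theta\Zs_s}\qquad\text{for all }s\ge0.
\end{equation}

Write $t=t_s$ and define $\eta$ by $\eta^\beta=1/12$. By Lemma~\ref{lem:Delta}(i),
\begin{equation}\label{eq:third}
\Delta(w,w')\le\tfrac13\Delta(w,t)\qquad\text{if }w\le w_*\text{ and }1\le w'\le\eta t.
\end{equation}
Let $K$ be a constant with $\eta e^K\ge2$, to be chosen after $B$. Put $H=\lceil K/(1-\gamma)\rceil$ and $M=e^H$. If $t\le1$, then $\Zs_{s+H}=M\Zs_s$ and \eqref{eq:down} is clear. So let $t>1$.

Let $J'$ be a short component of $U_s$ and put $z=|J'|/t\le B$. Extend the process on $J'\times[1,\eta t)$ to a copy of $\Pi$ by adding independent points. Let $A$ be the event that $J'$ contains no vertex of weight at least $\eta t$. It is independent of $\Pi$ and has probability at least $e^{-B/\eta}$. Call a point $x$ of the middle third of $J'$ \emph{good} if, in $\Pi$,
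\begin{enumerate}[(a)]
\item $x$ is $[t/M,\eta t)$-vacant;
\item no point with weight in $[1,w_0)$ lies within distance $2\lambda w_0^{2\beta}$ of $x$;
\item on each side of $x$, a point with weight in $[t/M,2t/M)$ lies within distance $Bt/(2M)$.
\end{enumerate}
By the Harris inequality, (a) and (b) hold with probability at least $c(\eta M)^{-\gamma}$. The probability that (a) holds and (c) fails is at most $p(\eta M/2)\cdot2e^{-B/4}\le C(\eta M)^{-\gamma}e^{-B/4}$. Neither constant depends on $B$ or $K$. So we can fix $B$ such that $x$ is good with probability at least $cM^{-\gamma}$.

We claim that on $A$, every good $x$ that is not the position of a vertex lies in $U_{s+H}$. If not, then $x$ lies in a closed gap $(J_1,\delta_1)$ descended from the gap with arc $J'$, where $t/M\le\delta_1<\eta t$. Let $p$ close it, with $w_p\ge\delta_1$. Consider the arc from $p$ through $x$ to the far end $q$ of $J_1$. By \eqref{eq:third} its length is at most $\Delta(w_p,\delta_1)\le\frac13\Delta(w_p,t)$. There are three possibilities.
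\begin{itemize}
\item If $p\notin J'$, then the arc contains a third of $J'$. An arc from $p$ at most three times as long contains all of $J'$. So $p$ closes the gap with arc $J'$, which is open.
\item If $p\in J'$ but the arc is not contained in $J'$, then it again contains a third of $J'$. So $|J'|\le\Delta(t,t)$, contrary to (G2).
\item Otherwise $pq$ is an edge inside $J'$, with weights in $[t/M,\eta t)$, whose span contains $x$. If one of the weights is at least $w_0$, this contradicts (a) by \eqref{eq:above}. If not, it contradicts (b).
\end{itemize}
This proves the claim. The component of $U_{s+H}$ containing $x$ is short. Indeed, if $t/M>1$, then each of the two points in (c) either is a vertex or lies beyond an end of $J'$.

Let $Y'$ be $M/t$ times the measure of the good points on $A$, and zero off $A$. Then $J'$ contributes at least $Y'$ to $\Zs_{s+H}$. We have $\Ee Y'\ge czM^{1-\gamma}\ge ce^Kz$, and we fix $K$ so that this is at least $3z$. By (a) and Lemma~\ref{lem:moments}(i), applied with $\eta M$ in place of $M$, we have $\Ee Y'^2\le C_KHz$. For $\theta=1/(C_KH)$ we get
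\[
\Ee e^{-\theta Y'}\le1-3\theta z+\theta^2C_KHz\le e^{-2\theta z}.
\]
Multiplying over the short components gives \eqref{eq:down}.

\medskip\noindent\emph{Step 3. Conclusion.}

\smallskip
Fix $0\le j<H$, and choose $n$ with $t_{j+nH}\le1$. By \eqref{eq:down} and induction on $n$,
\[
\Ee\exp\Big(\theta\sum_{i<n}\Zs_{j+iH}-\theta\Zs_{j+nH}\Big)\le1.
\]
If $g$ is sealed, then $Z_s=0$ whenever $t_s\le1$, and so $\theta\sum_{i\ge0}\Zs_{j+iH}\le\Xi$. Summing over $j$ gives $\sum_s\Zs_s\le CH^2\,\Xi$ on this event. Now apply Step 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
Let $V_s$ be the number of vertices in $U_s\times[t_{s+1},t_s)$. If $g$ is sealed, then the gaps of $T(g)$ have distinct heaviest vertices, and each of these is counted by some $V_s$ with $t_s>1$. Given $\mathcal F_s$, the variable $V_s$ is Poisson with mean at most $(e-1)Z_s$, so $\Ee[e^{V_s}\mid\mathcal F_s]\le e^{3Z_s}$. Hence $\sum_sV_s\le3S+\Xi$. By Lemmas~\ref{lem:AB} and~\ref{lem:C} we get $X(g)\le C\xi^2(Z_0+\Xi)$, as required.
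\end{proof}

\subsection{The upper bound}

\begin{prop}\label{prop:upper}
For $\alpha\ge\frac12$, a.a.s.\ $D\le C\xi^2\log N$.
\end{prop}

\begin{proof}
An \emph{address} prescribes a line of descent of at most $5\log N$ gaps, possibly none. It consists of the index of a root and a sequence of left and right turns. On $\Rcal$ there are at most $N^7$ pairs of addresses.

Fix a pair, and in $\GPo$ split all gaps on the two lines. We discard the outcome if $\Rcal$ fails, or if one of these gaps does not exist or contains no vertex. Otherwise the circle is divided into $m\le12\log N$ gaps $g_i=(J_i,\delta_i)$ and their $m$ ends.

Let $A=\sum_i|J_i|/\delta_i$. Before any split this sum equals $\log N$. Splitting $(J,\delta)$ at a vertex of weight $w$ increases it by $|J|(1/w-1/\delta)$, and the increase exceeds $y$ with conditional probability at most $e^{-y}$. Restricting expectations to outcomes that are not discarded, and using Proposition~\ref{prop:gap}, we get
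\[
\Ee e^{A/2}\le N^{1/2}2^{10\log N},\qquad\Ee\exp\Big(\frac{\sum_iX(g_i)}{C\xi^2}-A\Big)\le2^{12\log N}.
\]
By Markov's inequality there is a constant $C'$ such that $\sum_iX(g_i)>C'\xi^2\log N$ has probability at most $N^{-8}$. The probability that this happens for some pair of addresses is at most $1/N$ in $\GPo$, and hence $o(1)$ in $G$.

Now cut the circle at the heaviest vertex of $G$, and insert the other positions into a binary search tree in order of decreasing weight. This is a random binary search tree on $N-1$ keys. Devroye~\cite{Devroye} proved that its height divided by $\log N$ tends to $4.311\ldots$ in probability. The gaps that descend from a root and contain a vertex correspond to a subtree of it. So a.a.s., for any two vertices $u,v$, some pair of addresses exposes both. If $u$ and $v$ are in the same component, then by Lemma~\ref{lem:path} a shortest path between them has at most
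\[
m+\sum_i(2X(g_i)+6)\le C\xi^2\log N
\]
vertices.
\end{proof}

\subsection{The critical value}\label{sec:crit}

In this subsection $\alpha=1$ and $\nu$ is fixed. Below $\lac$ we trap a typical vertex between two vacant points. Gracar and Lees~\cite{GL} use a similar scheme of cut points at many scales for a different connection rule.

\begin{lem}\label{lem:sub}
If $\lambda<\lac$, then $\varrho(1,\nu)=0$.
\end{lem}

\begin{proof}
Fix $\mu\in(\lambda,\lac)$, so that $\gamma<1$. Constants in this proof may depend on $\mu$. Let $Y$ be the measure of the $[1,t)$-vacant part of an interval of length $t\ge1$. Lemmas~\ref{lem:gamma} and~\ref{lem:corr} give $\Ee Y\ge t^{1-\gamma}$ and $\Ee Y^2\le Ct^{2-2\gamma}$. Hence $\Pee(Y>0)\ge c$.

Let $b=\mu+2+2\lambda$, let $L$ be large, and put $t_i=L^i$. Let $A_i$ be the event that both intervals $\pm[(\mu+1)t_i,(\mu+2)t_i]$ contain a $[1,t_i)$-vacant point, and that no point of weight less than $t_{i+1}$ violates $\Scal_b(0,t_i)$. Then $\Pee(A_i)\ge c$, uniformly in $i$ and $L$. For large $L$ the event $A_i$ depends only on the points with $t_i\le\max\{|x|,w\}<t_{i+1}$, so these events are independent. A point of weight at least $t_{i+1}$ violates $\Scal_b(0,t_i)$ with probability at most $4b/\sqrt L$. Given $\eps>0$, choose first $n$ and then $L>1/\eps$ so that, with probability at least $1-\eps$, the event $A_i\cap\Scal_b(0,t_i)$ holds for some $1\le i\le n$.

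Rotate $G$ so that its first vertex $v$ has position $0$. Its weight is below $L$ with probability at least $1-\eps$. The events above concern a fixed region of finite measure, on which the other vertices can be coupled to agree with $\Pi$ a.a.s.

Suppose that $w_v<L$, that no weight exceeds $w_*$, and that $A_i\cap\Scal_b(0,t_i)$ holds. By the choice of $b$ and Lemma~\ref{lem:Delta}(i), the vertices between the two vacant points and all their neighbors have weights below $t_i$. By Lemma~\ref{lem:Delta}(ii), edges between such vertices satisfy $|x-x'|\le\mu\sqrt{ww'}$. Those at $v$ are too short to reach a vacant point, and the others are links. So the component of $v$ stays within a bounded distance of $v$, and its size is bounded in probability. Thus $\varrho(1,\nu)\le2\eps$.
\end{proof}

At $\lac$, an interval at distance $2^j$ from a vertex fails to be covered with probability $O(1/j)$. This bound is not summable. However, a path to the heavy vertices can use either side of the vertex, and the square of the bound is summable. Put $M_0=N/\sqrt{\log N}$.

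\begin{lem}\label{lem:backbone}
Let $\lambda=\lac$.
\begin{enumerate}[(i)]
\item A.a.s.\ all vertices of $G$ of weight at least $M_0$ lie in one component $\mathcal C$.
\item There are constants $b,n_0$ with the following property. For every position $x$ and every integer $n_0\le n\le\sqrt{\log N}$ there is an event $\Bcal(x,n)$ of probability at least $1-C/n-o(1)$, determined by the points of $\Pcal^-$ at distance at least $2^{n^2-1}$ from $x$. If $\Bcal(x,n)$, \eqref{eq:sandwich} and (i) hold, then $\mathcal C$ contains every vertex of weight at least $b2^{(n+1)^2}$ within distance $2^{n^2-1}$ of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M_1=N/(\log N)^{1/4}$. After multiplying positions by $1-N^{-1/3}$, the process $\Pcal^-$ has intensity $w^{-2}$. By Lemma~\ref{lem:Delta}(ii), every link for $\mu=(1-2N^{-1/3})\lac$ with weights at most $N$ is then an edge. By \eqref{eq:lip} and Lemma~\ref{lem:cover}, for $2\le M\le M_1$ a given arc of length $M$ is covered by spans of edges of $\Pcal^-$ with weights below $M$, except with probability $C/\log M$.

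Taking $M=M_0$ and a union bound over $\lceil\sqrt{\log N}\rceil$ arcs, we see that a.a.s.\ the whole circle is covered in this way. Lemma~\ref{lem:chain} and \eqref{eq:dom} give (i).

For (ii) let $x=0$, work in $\Pcal^-$, and fix an integer $a\ge1$ with $2^a\ge4\lambda$. We consider scales $j\le j_*=\lfloor\log_2M_1\rfloor$. Scale $j$ is \emph{covered on the right} if $[2^j,2^{j+1}]$ is covered by spans of edges with weights below $2^{j-a}$. For $j\ge2a$ this fails with probability at most $C/j$. The spans involved lie in $[2^{j-1},2^{j+2}]$. Covering on the left is defined symmetrically, and the two sides are independent.

Let $b=\max\{4,8/\lambda\}$. A \emph{bridge} at scale $j$ is a pair of vertices of weight at least $b2^j$, one in each of the intervals $\pm[2^j,2^{j+1}]$. These two vertices are adjacent. Bridges exist at different scales independently, each with probability at least $c$. A bridge vertex is heavier than both ends of any of the above covering edges whose span contains it. So by Lemma~\ref{lem:chain} and \eqref{eq:dom}, bridges at scales $j\le j'$ are in the same component if the scales $j,\dots,j'$ are all covered on the same side.

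Define $m_*$ by $(m_*+1)^2\le j_*<(m_*+2)^2$. Let $\Bcal(0,n)$ be the event that
\begin{enumerate}[(a)]
\item for each $n\le m\le m_*$ there is a bridge at some scale in $[m^2,(m+1)^2)$;
\item for each $n\le m\le m_*$ the scales in $[m^2,\min\{(m+2)^2,j_*\}]$ are all covered on the right or all covered on the left;
\item there is a bridge at some scale $j$ with $M_0\le2^j\le M_1$.
\end{enumerate}
It fails with probability at most $\sum_{m\ge n}(e^{-cm}+(C/m)^2)+o(1)$. The scale in (c) lies in $[m_*^2,j_*]$. So on $\Bcal(0,n)$ all these bridges are in one component, which is $\mathcal C$ by (c). A vertex as in the statement is adjacent to the first bridge.
\end{proof}

\begin{prop}\label{prop:crit}
We have $\nuc=\pi\lac$ and $\varrho(1,\nuc)>0$. For $\nu=\nuc$, a.a.s.\ $\mathcal C$ is the largest component.
\end{prop}

\begin{proof}
Let $\lambda=\lac$ and fix a large $n$. Each of the $N$ arcs $[x,x+1)$ with $x$ an integer contains a point of $\Pcal^-$ of weight at least $b2^{(n+1)^2}$ with probability $q_n+o(1)$, where $q_n>0$. These events are independent, and each is independent of the corresponding $\Bcal(x,n)$. Apply Markov's inequality to the number of such arcs for which $\Bcal(x,n)$ fails. We find that $|\mathcal C|\ge q_nN/4$ with probability at least $1-C/n-o(1)$.

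As $n$ is arbitrary, the law of large numbers of~\cite{FM} shows that $\varrho(1,\pi\lac)>0$ and that $\mathcal C$ is a.a.s.\ the largest component. In particular $\nuc\le\pi\lac$. Lemma~\ref{lem:sub} gives $\nuc\ge\pi\lac$.
\end{proof}

\subsection{The lower bounds}

We first build an interval that can be crossed, but only slowly. Put $\sigma=23\lambda+2$.

\begin{lem}\label{lem:slow}
Consider the idealized model with $\mu=\lambda$. There is a constant $H_0$ such that the following holds for all integers $H_0\le H\le k$ with $|\gamma-1|H\le1$. Put $t=8^H$, $I=[0,2\lambda kt]$ and $I^+=[-\sigma t,2\lambda kt]$. With probability at least $e^{-Ck}$,
\begin{enumerate}[(i)]
\item the links with weights in $[1,t)$ cover $I^+$, and
\item $I$ has at least $ckH^2$ subintervals with disjoint interiors, none of which is covered by a single such link.
\end{enumerate}
\end{lem}

\begin{proof}
Put $M=2^H$, so that $t=M^3$. We obtain (ii) from the weights above $M$, and then (i) from the weights below $M$.

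For $H\le j\le2H$, divide $I$ into \emph{$j$-intervals} of length $2\lambda2^j$. For $H\le j<2H$, call a $j$-interval with midpoint $x$ \emph{marked} if $x$ is $[2^j,t)$-vacant and $\Scal_\lambda(x,2^j)$ holds. By (V3), a link with weights in $[1,t)$ that covers $x$ then has both weights below $2^j$. It is therefore too short to cover either half of the interval.

Let $\Lambda$ be the number of marked intervals. The dyadic subintervals of the $2H$-intervals that contain a half of a marked interval form a binary forest. In this forest every marked interval has two children, so there are at least $\Lambda$ leaves. The leaves are halves of marked intervals and have disjoint interiors. Thus (ii) holds if $\Lambda\ge ckH^2$.

\medskip\noindent\emph{Step 1. We have $\Ee\Lambda^{2k}\le(CkH^2)^{2k}$.}

\smallskip
Let $Y_j$ be $2^{-j}$ times the measure of the $[2^j,t)$-vacant part of $I^+$. Scaling and Lemma~\ref{lem:moments}(ii) give
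\begin{equation}\label{eq:Yj}
\Ee e^{cY_j/H}\le e^{Ck}\qquad(H\le j<2H).
\end{equation}
By (V2), each marked $j$-interval contributes at least $\lambda$ to $Y_j$. Hence $\lambda\Lambda\le\sum_jY_j$, and convexity gives $\Ee e^{c\Lambda/H^2}\le e^{Ck}$. Therefore $\Ee\Lambda^{2k}\le(2k)!\,(H^2/c)^{2k}e^{Ck}$.

\medskip\noindent\emph{Step 2. We have $\Ee\Lambda^k\ge(ckH^2)^k$.}

\smallskip
Number the $2H$-intervals $1,\dots,kM$ from left to right. Choose $d_1,\dots,d_k\in\{1,\dots,M\}$. For each $i$ choose $j_i\in[H,2H)$ and a $j_i$-interval $Q_i$, with midpoint $x_i$, inside the interval numbered $d_1+\dots+d_i$. All the $Q_i$ are marked if the following decreasing events occur:
\begin{itemize}
\item $x_1,\dots,x_k$ are $[M^2,t)$-vacant;
\item for each $i$, the point $x_i$ is $[2^{j_i},M^2)$-vacant, and $\Scal_\lambda(x_i,M^2)$ and $\Scal_\lambda(x_i,2^{j_i})$ hold.
\end{itemize}
By Lemmas~\ref{lem:gamma} and~\ref{lem:corr}(ii), the Harris inequality and $|\gamma-1|H\le1$, this has probability at least
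\[
\frac{c^k}M\prod_{i=2}^k\frac1{d_i}\prod_{i=1}^k\frac{2^{j_i}}{M^2}.
\]
The sum over $(j_i,Q_i)$ gives a factor $H$ for each $i$. The sum over $d_1$ cancels $1/M$, and the sum over each other $d_i$ gives at least $H\log2$. Counting the $k!$ orderings of the intervals, we obtain $\Ee\Lambda^k\ge k!\,c^kH^{2k-1}$. This suffices because $H\le2^k$.

\medskip\noindent\emph{Step 3. Covering what is left.}

\smallskip
The Paley--Zygmund inequality for $\Lambda^k$ gives $\Pee(\Lambda\ge ckH^2)\ge e^{-C_1k}$. By \eqref{eq:Yj} there is a $C_2$ with $\Pee(Y_H>C_2kH)\le\frac12e^{-C_1k}$. So with probability at least $\frac12e^{-C_1k}$ we have both $\Lambda\ge ckH^2$ and $Y_H\le C_2kH$. This event depends only on the points of weight at least $M$. Condition on these points, and suppose that it holds.

By (V2), the $[M,t)$-vacant part of $I^+$ is contained in a union of at most $CkH$ intervals of length $M$. By Lemma~\ref{lem:cover}, each of them is covered by links with weights in $[1,M)$ with probability at least $1-C/H$. If $H_0$ is large, then by the Harris inequality all of them are covered with probability at least $(1-C/H)^{CkH}\ge e^{-C_3k}$.
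\end{proof}

Next we show that a local configuration that is not too unlikely occurs somewhere in $G$, out of reach of the heavy vertices. For an interval $W\ni0$ and $t\ge2$, the \emph{zone} of $(W,t)$ is
\[
\{(x,w):\ w\ge t,\ \operatorname{dist}(x,W)\le2\lambda(wt)^\beta\}.
\]
If the zone is empty and no weight exceeds $w_*$, then no vertex of $W\times[1,t)$ has a neighbor of weight at least $t$.

\begin{lem}\label{lem:plant}
Let $\alpha>\frac12$, $2\le t\le N^{1/10}$, $t^{2\beta-1}=O(1)$ and $|W|\le\frac1{20}t\log N$. Let $\Ecal$ be an event for $\Pcal$ of probability at least $N^{-1/10}$, determined by the points outside the zone with $|x|\le N^{1/10}$. Then a.a.s.\ there is a position $y$ such that, with $y$ as origin, $V(G)$ satisfies $\Ecal$ and has no point in the zone.

If $\alpha=1$ and $\lambda=\lac$, then we may also require $\Bcal(y,n)$, where $n$ is the least positive integer with $2^{n^2-1}\ge N^{1/8}$.
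\end{lem}

\begin{proof}
The zone has measure at most $|W|/t+Ct^{2\beta-1}\le\frac1{20}\log N+C$. Its part with $w\ge t\log^2N$ has measure $o(1)$. The remaining, lower part lies in $\{|x|<N^{1/8}\}$.

Take $\lfloor\sqrt N\rfloor$ equally spaced origins $y$. Call $y$ \emph{successful} if, with this origin, $\Pcal$ satisfies $\Ecal$ and has no point in the lower part of the zone. These events are independent and have a common probability $q\ge cN^{-3/20}$. So a.a.s.\ at least $q\sqrt N/2$ origins are successful.

Given that $y$ is successful, the probability that $\Pcal^+$ has a point in its zone is $o(1)$. In the setting of the second statement, so is the probability that $\Bcal(y,n)$ fails, because this event is independent of success. The unconditional probability that $\Pcal^+$ and $\Pcal^-$ differ within distance $N^{1/10}$ of $y$ is $O(N^{1/10-1/3})=o(q)$. By Markov's inequality, a.a.s.\ some successful origin has none of these defects. Now use \eqref{eq:sandwich}.
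\end{proof}

\begin{prop}\label{prop:lower}
For $\alpha>\frac12$, a.a.s.\ $D\ge c\,\xi^2\log N$. If $\alpha=1$ and $\lambda=\lac$, then a.a.s.\ $\mathcal C$ has diameter at least $c\log^3N$.
\end{prop}

\begin{proof}
Let $k=\lfloor\eps\log N\rfloor$, where $\eps$ is a small constant.

\medskip\noindent\emph{The bound $c\log N$.}
As in~\cite{BLLR,FK,KM}, we plant a chain of light vertices. Take $t=2$ and $W=[0,(k+1)\lambda/4]$. Let $\Ecal$ say that there is exactly one point of weight below $2$ in each interval $[i\lambda/4,(i+1)\lambda/4)$ with $0\le i\le k$, and no other such point within distance $8\lambda$ of $W$. Then $\Pee(\Ecal)\ge e^{-Ck}$, so Lemma~\ref{lem:plant} applies if $\eps$ is small. For these weights $\lambda/2\le\Delta\le8\lambda$. The $k+1$ points therefore form a component of diameter at least $(k-1)/32$. This proves the first statement for those $N$ for which $\xi$ is below any given constant.

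\medskip\noindent\emph{Large $\xi$.}
Now let $\alpha=1$, and let $\xi$ exceed a large constant. Put $H=\min\{k,\lfloor|\gamma(\lambda)-1|^{-1}\rfloor\}$, with $H=k$ if $\lambda=\lac$. By \eqref{eq:lip} we have $H\ge c\xi\ge H_0$. Take $t,I,I^+$ from Lemma~\ref{lem:slow}, and put
\[
x_-=-(\sigma+2\lambda)t,\qquad x_+=2\lambda(k+1)t.
\]
Let $\Ecal$ be the event that the conclusions of Lemma~\ref{lem:slow} hold, that $x_-$ and $x_+$ are $[1,t)$-vacant, and that links and edges coincide among the points with $|x|\le N^{1/10}$ and $w<t$.

By (V1), the conclusions of Lemma~\ref{lem:slow} and the two vacancy events are independent. Together they have probability at least $e^{-Ck}t^{-2\gamma}$. If $\eps$ is small, this is at least $2N^{-1/50}$, and $t\le N^{1/50}$. By Lemma~\ref{lem:Delta}(ii), the expected number of pairs on which links and edges disagree is at most
\[
CN^{1/10}\int_1^\infty\!\!\int_1^\infty\frac{\sqrt{ww'}}N\,\frac{\mathrm dw\dd w'}{(ww')^2}=O(N^{-9/10}).
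\]
So $\Pee(\Ecal)\ge N^{-1/50}$, and Lemma~\ref{lem:plant} applies with $W=[x_-,x_+]$.

Around the resulting origin, no edge of $G$ leaves $W\times[1,t)$. By Lemma~\ref{lem:chain}, one component in this set has vertices at or beyond both ends of $I$. Every path between these two vertices has a vertex in the interior of each interval from Lemma~\ref{lem:slow}(ii). Hence $D\ge ckH^2\ge c\,\xi^2\log N$.

\medskip\noindent\emph{The component $\mathcal C$.}
Let $\lambda=\lac$, so that $H=k$. We attach the left end of the construction to $\mathcal C$. Take $W=[0,x_+]$ and $w_1=N^{1/7}$. In the definition of $\Ecal$, drop the condition on $x_-$ and require instead that there are points
\[
u\in[-\sigma t,-(\sigma-1)t]\times[64t,128t),\qquad z\in\big[-4\lambda\sqrt{tw_1},-3\lambda\sqrt{tw_1}\,\big]\times[w_1,2w_1).
\]
Both rectangles lie outside the zone and inside $\{|x|\le N^{1/10}\}$. They are both occupied with probability at least $cN^{-1/14}$, independently of the other conditions. So $\Pee(\Ecal)\ge N^{-1/10}$, and the second statement of Lemma~\ref{lem:plant} applies.

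Since $b2^{(n+1)^2}=N^{1/8+o(1)}\le w_1$, Lemma~\ref{lem:backbone} gives $z\in\mathcal C$. By Lemma~\ref{lem:Delta}(i), $u$ is adjacent to $z$. By Lemma~\ref{lem:chain} and \eqref{eq:dom}, $u$ is joined to a vertex $v\in W\times[1,t)$ at or beyond the right end of $I$. A path from $v$ to $u$ must leave $W\times[1,t)$, and it can first do so only by a link to the left of $0$. It therefore visits each interval from Lemma~\ref{lem:slow}(ii), and its length is at least $ck^3$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:window} and~\ref{thm:giant}]
By Proposition~\ref{prop:crit} we have $\nuc=\pi\lac$. Propositions~\ref{prop:upper} and~\ref{prop:lower} then give Theorem~\ref{thm:window}. They also give Theorem~\ref{thm:main}, because for fixed parameters $\xi$ is bounded unless $\alpha=1$ and $\nu=\nuc$, in which case $\xi=1+\log N$. Theorem~\ref{thm:giant} follows from Propositions~\ref{prop:upper} and~\ref{prop:crit} and the second statement of Proposition~\ref{prop:lower}.
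\end{proof}

\section{Discussion and further work}\label{sec:discussion}

We have found the order of $D$ for all parameters that give a bounded average degree. For $\alpha=1$ the answer is governed by the exponent $\gamma$ of Lemma~\ref{lem:gamma}. There is a giant component exactly when $\gamma(\nu/\pi)\ge1$, and $D$ is logarithmic exactly when $\gamma(\nu/\pi)\ne1$. We do not know a formula for $\gamma$ or for $\nuc$.

The question from~\cite{MS} of whether a leading constant exists remains open. If $D/\log N$ has a limit for $\alpha=1$ and $\nu\ne\nuc$, then Theorem~\ref{thm:window} shows that the limit diverges like $|\nu-\nuc|^{-2}$ on both sides of $\nuc$. One can also ask whether $D/\log^3N$ converges at $\nuc$.

For $\alpha=\frac12$ we have proved only the upper bound $O(\log N)$. There the graph is connected with probability bounded away from zero~\cite{BFMconn}, and it seems plausible that the order of $D$ depends on whether this happens.

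\end{document}
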